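# The exact limits of adaptive posterior contraction in inverse problems with heterogeneous noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bochkina and Rodrigues bound the contraction rate of Gaussian priors in inverse problems with an arbitrary sequence of effective noise variances $v_i$. Their bound is optimal only if the prior is tuned to the smoothness class. We show that a single prior can attain the minimax rate on every smoothness ellipsoid if and only if $\sum_i\exp\{-C(v_1+\dots+v_i)/v_i\}<\infty$ for some $C$. More generally, we characterise all attainable projection-type oracle rates and attain each with an explicit prior. For every variance sequence we determine the price of adaptation up to constants. It never exceeds order $\log\log(1/\epsilon)$. We extend the results to non-commuting operators, and to unknown noise covariance with only two replicates.

## 1. Setting and previous results

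We observe
$$X_i=\mu_i+\epsilon\xi_i,\qquad i\ge1,\quad \mu\in\ell^2 .$$
Here $\xi$ is a centred Gaussian sequence whose covariance $\Sigma$ satisfies, as a quadratic form on finite sequences,
$$cD\preceq\Sigma\preceq D,\qquad D=\operatorname{diag}(v_i),\quad v_i>0,\quad 0<c\le 1. \tag{1}$$
No growth or monotonicity condition is placed on $(v_i)$. Put $S_n=v_1+\dots+v_n$. We write $x_B$, $x_{\le n}$, $x_{>n}$ for coordinate restrictions and $e_i$ for unit vectors.

This contains the model $Y=K\mu+\epsilon W$ of Bochkina and Rodrigues [BR]. There $\mu$ is expanded in a Riesz basis, $X_i=y_i/\kappa_i$ and $v_i=\sigma_i^2/\kappa_i^2$. Their noise is independent outside a finite block. A linear change of finitely many coordinates makes $\Sigma=D$, and changes the norms and rates below only by constant factors.

The smoothness classes are the **ellipsoids**
$$Q=\Big\{\mu:\sum_i a_i^2\mu_i^2\le A^2\Big\},\qquad 1=a_1\le a_2\le\cdots\to\infty .$$
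For a positive non-decreasing sequence $p$, define
$$R_p(\mu)=\inf_{n\ge1}\{\epsilon^2p_n+\|\mu_{>n}\|^2\},\qquad R_p(Q)=\inf_{n\ge1}\{\epsilon^2p_n+A^2a_{n+1}^{-2}\}.$$
Then $R_p(\mu)\le R_p(Q)$ for $\mu\in Q$. The choice $p=S$ gives the squared oracle rate $R_S(\mu)$ and the squared minimax rate $R_S(Q)$ (Lemma 11).

A **procedure** is a Markov kernel from the data to sequences, for each $\epsilon$. Posteriors, empirical Bayes posteriors and estimators are all procedures. We write $\theta$ for a draw from the kernel and $\mathbb P_\mu$ for the joint law of the data and $\theta$. For a posterior, $\mathbb P_\mu(\theta\in\cdot)=E_\mu\Pi(\cdot\mid X)$. A procedure **contracts on $Q$ at squared rate $R$** if, for every $M_\epsilon\to\infty$,
$$\sup_{\mu\in Q}\mathbb P_\mu(\|\theta-\mu\|^2>M_\epsilon R)\to0\qquad(\epsilon\to0).$$

**The theorem to be improved.** Theorem 1 of [BR] states that the posterior of the prior $\bigotimes_i N(0,\lambda_i)$ contracts on $Q$ at squared rate
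$$\epsilon^2+\epsilon^2\sum_{i\notin\Upsilon}v_i+A^2\sup_{i\in\Upsilon}a_i^{-2}+\sum_{i\in\Upsilon}\lambda_i+\epsilon^4\sup_{i\notin\Upsilon}\frac{v_i^2}{a_i^2\lambda_i^2},\qquad \Upsilon=\{i:\epsilon^2v_i>\lambda_i\}. \tag{2}$$
For every choice of $(\lambda_i)$, this is at least $R_S(Q)/\max(1,v_1)$. To see this, take $n=\max(1,\min\Upsilon-1)$ in $R_S(Q)$, or let $n\to\infty$ if $\Upsilon$ is empty. The adaptive theorem of [BR] needs polynomial $v_i$ and Sobolev classes of bounded smoothness.

**The best other results.**

- *Adaptive posteriors.* Knapik, Szabó, van der Vaart and van Zanten [KSVZ] adapt up to logarithmic factors for polynomial $v_i$. Belitser [B] obtains $R_S(\mu)$ uniformly on $\ell^2$ in mildly ill-posed problems, using an empirical Bayes posterior. Johannes, Simoni and Schenk [JSS] obtain oracle and minimax rates with a hierarchical sieve prior under regularity conditions. Already their non-adaptive oracle theorem assumes $\epsilon^2n\max_{i\le n}v_i\lesssim R_S(\mu)$ at the oracle dimension $n$.
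- *Estimators.* Cavalier and Tsybakov [CT] adapt without loss in mildly ill-posed problems. For general spectra, the mean-square oracle inequalities of Spokoiny and Willrich [SW] and Li and Werner [LW] contain an extra term of order $\epsilon^2\max_{i\le n}v_i\,\log(S_n/v_1)$; see also Golubev [G]. For exponential $v_i$, Tsybakov [T] showed that a logarithmic loss in mean-square risk is unavoidable.
- *Non-commuting operators.* The results of [ALS], [GVY] and [JPG] concern operators of finite smoothing order in a smoothness scale. Sharp rates for coloured noise and other decay rates are discussed as extensions in [GVY, §8].
- *Unknown variances.* The plug-in result of [BR] needs a number of replicates tending to infinity.

To my knowledge, neither a necessary and sufficient condition for adaptive contraction nor its price for general $(v_i)$ was known.

## 2. New results

**Theorem 1 (all attainable rates).** Assume (1), and let $p$ be positive and non-decreasing. The following are equivalent.

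**(a)** Some single procedure contracts on every ellipsoid $Q$ at squared rate $R_p(Q)$.

**(b)** There is a prior, depending only on $(\epsilon,v,p)$, whose posterior computed with noise covariance $\epsilon^2D$ satisfies
$$\lim_{M\to\infty}\ \sup_{\epsilon>0}\ \sup_{\mu\in\ell^2}\ \mathbb P_\mu\big(\|\theta-\mu\|^2>MR_p(\mu)\big)=0. \tag{3}$$

**(c)** $\sup_nS_n/p_n<\infty$, and $\sum_ie^{-Cp_i/v_i}<\infty$ for some $C>0$.

**(d)** $\sup_n\|\xi_{\le n}\|^2/p_n<\infty$ almost surely.

The prior in (b) is an explicit mixture of the Gaussian priors of [BR], given in Section 3. When $\Sigma=D$, and hence in the model of [BR], the posterior in (b) is the exact posterior. Otherwise it is a working posterior that needs no knowledge of the correlations.

**Corollary 2.** (i) Minimax contraction on all ellipsoids by one procedure is possible if and only if
$$\sum_{i\ge1}\exp(-CS_i/v_i)<\infty\quad\text{for some }C>0. \tag{$*$}$$
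Under $(*)$, one prior matches or improves the rate (2) for all $(\lambda_i)$ and all $Q$ at once.

(ii) For every $(v_i)$, the bound (3) is attainable with
$$p_n=S_n+\max_{i\le n}v_i\cdot\log\log(16S_n/v_1).$$

Now fix $\epsilon$ and $A$ with $\epsilon^2v_1\le A^2$. The **price of adaptation** $\mathcal P$ is the infimum of those $M$ for which one procedure satisfies
$$\sup_{\mu\in Q}\mathbb P_\mu(\|\theta-\mu\|^2>MR_S(Q))\le\tfrac14\quad\text{for all ellipsoids $Q$ of radius }A. \tag{4}$$

**Theorem 3 (the price).** Assume (1) and let
$$\Lambda=\inf\Big\{\lambda\ge1:\sum_{i:\ \lambda\epsilon^2S_i\le A^2}e^{-\lambda S_i/v_i}\le1\Big\}.$$
Then
$$\frac{c}{160}\Lambda\le\mathcal P\le2^{20}\Lambda,\qquad \Lambda\le1+\log\Big(1+\log\frac{A^2}{\epsilon^2v_1}\Big).$$

For fixed $A$ and $\epsilon\to0$, this gives the following orders.

| $v_i$ | $S_i/v_i$ | price $\mathcal P$ |
|---|---|---|
| $i^q$, $q\in\mathbb R$ | $\gtrsim i$ | $1$ |
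| $\exp(\gamma i^r)$, $\gamma>0$, $0<r<1$ | $i^{1-r}$ | $1$ |
| $\exp(i/\log^b(i+1))$, $b\ge1$ | $\log^b(i+1)$ | $1$ |
| $\exp(i/\log^b(i+1))$, $0<b<1$ | $\log^b(i+1)$ | $(\log\log\frac1\epsilon)^{1-b}$ |
| $\exp(\gamma i^r)$, $\gamma>0$, $r\ge1$ | $1$ | $\log\log\frac1\epsilon$ |

In the first three rows $(*)$ holds. In the last two, the sum defining $\Lambda$ has $N$ terms with $\log N\asymp\log\log(1/\epsilon)$. The entries follow because $\sum_{i\le N}e^{-\lambda\log^b(i+1)}$ crosses $1$ at $\lambda\asymp(\log N)^{1-b}$ when $0\le b<1$.

Next consider the whitened inverse problem
$$Y=G\mu+\epsilon\dot W, \tag{5}$$
where $\dot W$ is white noise and $G$ is a bounded linear operator. For noise covariance $V$ and forward operator $K$, we have $G=V^{-1/2}K$. We identify $\mu$ with its coefficients in a Riesz basis.

**Theorem 4 (non-commuting operators).** Suppose that $(v_i)$ is non-decreasing, with arbitrary growth, and that for some $b_1,b_2>0$,
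$$b_1^2\sum_i\mu_i^2/v_i\le\|G\mu\|^2\le b_2^2\sum_i\mu_i^2/v_i .$$
Then there are an isomorphism $T$ of $\ell^2$ and a sufficient statistic $X=T\mu+\epsilon\xi$ with $\Sigma=D$. For every non-negative non-decreasing sequence $\alpha$,
$$b_1^2\sum_i\alpha_i\mu_i^2\le\sum_i\alpha_i(T\mu)_i^2\le b_2^2\sum_i\alpha_i\mu_i^2. \tag{6}$$
Consequently, the equivalence of (a), (b), (c) and Corollary 2 hold in model (5), with the exact posterior in (b).

An example is periodic deconvolution, $dY=(k*\mu)\,dt+\epsilon\sigma(t)\,dB_t$. The known function $\sigma$ need only be measurable and bounded away from $0$ and $\infty$. The nonzero Fourier coefficients of $k$ may decrease in modulus at any speed.

**Theorem 5 (unknown covariance).** Suppose two independent copies of $X$ are observed. There is one procedure, not depending on $\epsilon$, $v$, $c$ or $\Sigma$, that satisfies (3) with $p=S$ whenever (1) and $(*)$ hold.

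So two replicates suffice in every case where lossless adaptation is possible with known covariance.

The last result is non-constructive, but needs no link condition.

**Theorem 6 (arbitrary operators).** In model (5), let $G$ be any bounded operator, $\Theta$ any nonempty compact set and $\hat\mu$ any estimator. For each $\epsilon$ there is a prior on $\Theta$ whose exact posterior satisfies
$$\mathbb E_\mu\|\theta-\mu\|^2\le2E_\mu\|\hat\mu-\mu\|^2\qquad\text{for every }\mu\in\Theta .$$

**Borrowed ideas.** Block priors appear in Gao and Zhou [GZ], and our mixing distribution is of Strawderman's type [S]. We use Assouad's cube, Ingster's chi-square mixture method and Lepski's selection rule. Orthonormalising the images of a basis is standard in regularisation by projection [AKS]. The fixed-point argument for Theorem 6 is in the spirit of Levin's neutral measures.

## 3. The prior and the upper bound

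### 3.1 A deterministic inequality

Partition the indices into finite **cells** $B$. Choose working variances $w_i>0$ with $w_B:=\max_{i\in B}w_i\le2\min_{i\in B}w_i$, and numbers $t_B\ge|B|$.

The prior is independent across cells. In cell $B$:

- with probability $1/(1+e^{-3t_B})$, set $u=1$ (the *spike*);
- otherwise draw $u$ uniformly from $(0,1)$ (the *slab*);
- given $u$, draw $\theta_i\sim N(0,(u^{-1}-1)w_i)$ independently for $i\in B$.

Let $\Pi(\cdot\mid X)$ be the product of the cellwise posteriors for the likelihood $X_i\sim N(\theta_i,w_i)$.

**Lemma 7.** Let $y=\sum_{i\in B}X_i^2/w_i$.

(i) For every $X$, $\int\|\theta_B-X_B\|^2\,d\Pi(\theta\mid X)\le28\,w_Bt_B$.

(ii) If $y\le4t_B$, then $\Pi(\theta_B\ne0\mid X)\le e^{-t_B}$.

*Proof.* Write $m=|B|$ and $t=t_B$. The posterior odds of slab to spike are
$$O=e^{-3t}\int_0^1u^{m/2}e^{(1-u)y/2}\,du .$$
Thus $O\le e^{y/2-3t}$, which gives (ii). Restricting the integral to $[1/4,1/2]$ gives
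$$O\ge2^{-m-2}e^{y/4-3t}\ge e^{y/4-6t}.$$

Given $u$ and $X$, the $\theta_i$ are independent $N((1-u)X_i,(1-u)w_i)$. So $\sum_{i\in B}(\theta_i-X_i)^2/w_i$ has conditional mean $u^2y+(1-u)m$.

The spike contributes at most $y\min(1,e^{6t-y/4})\le24t$, since $ye^{-y/4}$ decreases for $y\ge4$.

On the slab, $u$ has density proportional to $u^{m/2}e^{-uy/2}$. Integration by parts gives
$$\int_0^1uy\cdot u^{m/2}e^{-uy/2}\,du\le(m+2)\int_0^1u^{m/2}e^{-uy/2}\,du .$$
So the slab contributes at most $2m+2\le4t$. Adding the two contributions proves (i). ∎

Put $\zeta=X-\mu$. Call a cell **quiet** if $\sum_{i\in B}\zeta_i^2/w_i\le t_B$.

**Lemma 8.** Let $J$ be a collection of cells containing every cell that is not quiet. For $x>0$,
$$\Pi(\|\theta-\mu\|^2>x\mid X)\le\sum_{B\notin J}e^{-t_B}+\frac1x\Big[\sum_{B\in J}(56w_Bt_B+2\|\zeta_B\|^2)+116\sum_{B\notin J}\|\mu_B\|^2\Big].$$

*Proof.* Call a cell $B\notin J$ *small* if $\sum_{i\in B}\mu_i^2/w_i\le t_B$. A small cell is quiet, so it has $y\le4t_B$. By Lemma 7(ii), outside a set of posterior mass at most $\sum_{B\notin J}e^{-t_B}$, the draw $\theta$ vanishes on all small cells. Each of them then contributes loss $\|\mu_B\|^2$.

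By Lemma 7(i), the posterior mean loss on any cell is at most $56w_Bt_B+2\|\zeta_B\|^2$. If $B\notin J$ is not small, then $\|\zeta_B\|^2\le w_Bt_B\le2\|\mu_B\|^2$, so this is at most $116\|\mu_B\|^2$. Apply Markov's inequality to the sum of these contributions. ∎

### 3.2 Choice of cells

Assume (c). Multiplying $p$ by a constant affects none of (a)–(d). By dominated convergence we may therefore assume
$$p_n\ge S_n\ \text{ for all }n,\qquad\sum_ie^{-p_i/v_i}\le1. \tag{7}$$

We group indices first by the size of $p_i$, and then by the size of $v_i$. The second grouping prevents a signal in a precisely observed coordinate from switching on a noisy one.

For $j\ge0$, put $\tau_j=2^{j+1}p_1$ and define the **level** $L_j=\{i:\tau_j/2\le p_i<\tau_j\}$. Empty levels and empty cells are omitted throughout. By (7), $\sum_{i\in L_j}v_i\le\tau_j$. Hence $\bar v_j=\max_{i\in L_j}v_i$ exists, and $d_j:=\tau_j/\bar v_j\ge1$. Taking a maximising index from each level in (7) gives
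$$\sum_je^{-d_j}\le1. \tag{8}$$

For $k\ge0$, define the finite cells and their parameters by
$$B_{jk}=\{i\in L_j:2^{-k-1}\bar v_j<v_i\le2^{-k}\bar v_j\},\qquad w_i=\epsilon^2v_i,\qquad t_{B_{jk}}=2|B_{jk}|+16(k+1)d_j .$$
This specifies the prior. Since $\sum_Be^{-3t_B}<\infty$, it is supported on finite sequences.

**Proposition 9.** Under (7) and $\Sigma\preceq D$, for all $\epsilon$, $\mu$, $M>0$ and integers $h\ge0$,
$$\mathbb P_\mu(\|\theta-\mu\|^2>MR_p(\mu))\le\frac18\sum_{j>h}e^{-d_j}+\frac{2^{14+h}}M .$$
In particular, the probability is at most $1/4$ when $M=2^{17}$. The same holds with index set $\{1,\dots,N\}$ in place of $\mathbb N$.

*Proof.* The vector $(\xi_i/\sqrt{v_i})_{i\in B}$ has covariance at most the identity. Hence $E\exp(\frac14\sum_{i\in B}\xi_i^2/v_i)\le2^{|B|/2}$, and
$$P(B_{jk}\text{ is not quiet})\le e^{-4(k+1)d_j}.$$
Since $d_j\ge1$,
$$\sum_{B\subset L_j}\big[P(B\text{ is not quiet})+e^{-t_B}\big]\le\frac{2e^{-4d_j}}{1-e^{-4d_j}}\le\frac{e^{-d_j}}8. \tag{9}$$
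Also
$$\sum_{B\subset L_j}w_Bt_B\le4\epsilon^2\sum_{i\in L_j}v_i+16\epsilon^2\tau_j\sum_{k\ge0}(k+1)2^{-k}\le68\,\epsilon^2\tau_j. \tag{10}$$

Fix $n$, lying in level $j(n)$. Let $J$ consist of all cells in levels $j\le j(n)+h$. These levels have $\sum_j\tau_j\le2^{h+2}p_n$, and all other cells lie beyond $n$. By (10), the bracket in Lemma 8 has expectation at most
$$(56\cdot68+2)\,2^{h+2}\epsilon^2p_n+116\|\mu_{>n}\|^2\le2^{14+h}(\epsilon^2p_n+\|\mu_{>n}\|^2).$$
Apply Lemma 8 with $x=MR_p(\mu)$ on the event that all cells outside $J$ are quiet. By (9), the probability of the complement and the term $\sum_{B\notin J}e^{-t_B}$ together are at most $\frac18\sum_{j>h}e^{-d_j}$. Now take the infimum over $n$. For the particular case, take $h=0$ and use (8). ∎

## 4. Lower bounds

**Lemma 10.** Assume (1), and fix $\epsilon$ and a procedure.

(i) Let $0\le\beta_i\le\epsilon\sqrt{cv_i}/4$ for $i\le n$, not all zero. Some $\mu=(\pm\beta_1,\dots,\pm\beta_n,0,\dots)$ satisfies
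$$\mathbb P_\mu\Big(\|\theta-\mu\|^2>\tfrac15\sum_i\beta_i^2\Big)>\tfrac14 .$$

(ii) Let $0<r_1\le\dots\le r_N$. Suppose $\mathbb P_0(\|\theta\|>r_1)\le\frac14$ and $\mathbb P_{3r_ie_i}(\|\theta-3r_ie_i\|>r_i)\le\frac14$ for all $i\le N$. Then
$$\sum_{i\le N}\exp\{-9r_i^2/(c\epsilon^2v_i)\}\le1 .$$

*Proof.* Data with noise covariance $\Sigma$ can be simulated from data with noise covariance $cD$, by adding independent noise of covariance $\Sigma-cD$. So we may assume $\Sigma=cD$.

(i) Draw the signs independently and uniformly, and guess the $i$th by the sign of $\theta_i$. Each guess errs with probability at least $P(N(0,1)>1/4)>2/5$. Let
$$F=\sum_i\beta_i^2\,1\{\text{guess $i$ errs}\}\Big/\sum_i\beta_i^2 .$$
Then $0\le F\le1$ and $EF>2/5$, which forces $P(F>1/5)>1/4$. Finally, $\|\theta-\mu\|^2\ge F\sum_i\beta_i^2$.

(ii) Let $q_i$ be the $i$th summand and $q=\sum_iq_i$. Let $\bar P=\sum_i(q_i/q)P_{3r_ie_i}$. The event $\{\|\theta\|>r_1\}$ has probability at most $1/4$ under $P_0$, and at least $3/4$ under $\bar P$. So $\mathrm{TV}(\bar P,P_0)\ge1/2$.

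Under $P_0$, the likelihood ratios of the $N$ alternatives are independent, with mean $1$ and second moment $1/q_i$. Therefore
$$1\le4\,\mathrm{TV}(\bar P,P_0)^2\le\chi^2(\bar P,P_0)=\sum_i(q_i/q)^2(q_i^{-1}-1)\le1/q .\qquad∎$$

**Lemma 11.** If $\epsilon^2v_1\le A^2$, then for every procedure some $\mu\in Q$ satisfies
$$\mathbb P_\mu(\|\theta-\mu\|^2>cR_S(Q)/160)>1/4 .$$

The projection estimators $X_{\le n}$ give the matching upper bound, so $R_S(Q)$ is the squared minimax rate. This is classical, and we include the proof for its constant.

*Proof.* Let $R=R_S(Q)$. Then $R\le2A^2$ and $R\le\epsilon^2\sup_nS_n$. Let $n$ be the first index with $\epsilon^2S_n\ge R/2$. We have $A^2/a_n^2\ge R/2$. For $n=1$ this follows from $R\le2A^2$, and for $n>1$ from $R\le\epsilon^2S_{n-1}+A^2/a_n^2$.

Choose $\beta_1,\dots,\beta_n$ as in Lemma 10(i) with $\sum_i\beta_i^2=cR/32$. The resulting cube lies in $Q$. ∎

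## 5. Proofs of Theorem 1, Corollary 2 and Theorem 3

### Proof of Theorem 1

For a finite sequence $f$, let $n(f)$ be the least $n\ge1$ with $f_{>n}=0$. We use an auxiliary statement.

**(F)** There is an $M$ such that, for every finite set $H$ of finite sequences, some procedure at $\epsilon=1$ satisfies $\mathbb P_f(\|\theta-f\|^2>Mp_{n(f)})\le1/4$ for all $f\in H$.

We prove (c)⇒(b)⇒(a)⇒(F)⇒(c) and (c)⇒(d)⇒(F).

**(c)⇒(b).** In Proposition 9, let $M\to\infty$ and then $h\to\infty$, using (8).

**(b)⇒(a).** Use $R_p(\mu)\le R_p(Q)$ for $\mu\in Q$.

**(c)⇒(d).** By (8), (9) and Borel–Cantelli, almost surely all but finitely many cells are quiet. By (10), $\|\xi_{L_j}\|^2\le68\tau_j$ for all but finitely many $j$. Each $\|\xi_{L_j}\|^2$ has finite mean, so it is almost surely finite. Summing over $j\le j(n)$ gives (d).

**(d)⇒(F).** Choose $C$ so that, with probability at least $3/4$, $\|\xi_{\le n}\|^2\le Cp_n$ for all $n$. Consider those $g\in H$ with $\|(X-g)_{\le n}\|^2\le Cp_n$ for all $n$. Output one with the smallest $n(g)$, or $0$ if there is none.

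On the stated event, the true $f$ is a candidate. Then $n(\theta)\le n(f)$, and the triangle inequality gives $\|\theta-f\|^2\le4Cp_{n(f)}$.

**(F)⇒(c).** Lemma 10(i) with $\beta_i=\sqrt{cv_i}/4$ gives $Mp_n\ge cS_n/80$. Lemma 10(ii) with $r_i^2=Mp_i$ gives $\sum_{i\le N}e^{-9Mp_i/(cv_i)}\le1$ for every $N$.

**(a)⇒(F).** Statement (a) has no uniformity over ellipsoids. So, assuming (F) fails, we must construct for any given procedure one fixed ellipsoid on which it fails.

By rescaling, for every $M$ there is a finite set $H$ with the following property. For each $\epsilon$, some $f\in H$ satisfies
$$\mathbb P_{\epsilon f}(\|\theta-\epsilon f\|^2>M\epsilon^2p_{n(f)})>1/4. \tag{11}$$

Set $m_0=0$ and $\epsilon_0=1$. At step $k\ge1$, take the set $H_k$ corresponding to $M=k\,p_{m_{k-1}+1}/p_1$. Choose $\epsilon_k>0$ so small that
$$\rho_k:=\epsilon_k\Big(\sqrt{p_1}+\max_{f\in H_k}\|f\|\Big)\le\tfrac12\epsilon_{k-1}\sqrt{p_1}.$$
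Let $f_k\in H_k$ satisfy (11) at $\epsilon_k$, and put $m_k=\max(n(f_k),m_{k-1}+1)$. Then $Mp_{n(f_k)}\ge kp_{m_k}$. Both $\epsilon_k$ and $\rho_k$ decrease to $0$.

Define $Q$ by $A=\rho_1$ and $a_i=\rho_1/\rho_k$ for $m_{k-1}<i\le m_k$. The vector $\epsilon_kf_k$ is supported on $\{1,\dots,m_k\}$ and has norm at most $\rho_k$, so it lies in $Q$. At noise level $\epsilon_k$,
$$R_p(Q)\le\epsilon_k^2p_{m_k}+\rho_{k+1}^2\le2\epsilon_k^2p_{m_k}.$$
By (11), at this noise level,
$$\sup_{\mu\in Q}\mathbb P_\mu\big(\|\theta-\mu\|^2>\tfrac k2R_p(Q)\big)>\tfrac14 .$$
This holds for every $k$, so (a) fails. ∎

### Proof of Corollary 2

Part (i) is Theorem 1 with $p=S$, together with Lemma 11 and the comparison after (2).

For (ii), we have $p_n\ge S_n$ and
$$e^{-2p_i/v_i}\le\frac{e^{-2S_i/v_i}}{\log^2(16S_i/v_1)}\le\frac{v_i}{S_i\log^2(16S_i/v_1)} .$$
This is summable, by comparison with $\int_{v_1}^\infty\frac{ds}{s\log^2(16s/v_1)}$. So (c) holds. ∎

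### Proof of Theorem 3

*Bound on $\Lambda$.* For $\lambda,x\ge1$ we have $e^{-\lambda x}\le e^{-\lambda}/x$. So the sum defining $\Lambda$ is at most
$$e^{-\lambda}\sum_{i:\ \epsilon^2S_i\le A^2}\frac{v_i}{S_i}\le e^{-\lambda}\Big(1+\log\frac{A^2}{\epsilon^2v_1}\Big).$$
This gives the stated bound.

*Upper bound on $\mathcal P$.* Let $\lambda=2\Lambda$ and $I=\{i:\lambda\epsilon^2S_i\le A^2\}$. If $I$ is empty, output $0$. The loss is then at most $A^2\le\lambda R_S(Q)$.

Otherwise, $p=\lambda S$ satisfies (7) on $I$, because the sum defining $\Lambda$ is non-increasing in $\lambda$. Use the prior of Section 3.2 on $I$, and set $\theta_i=0$ off $I$.

Let $\|\mu\|\le A$, and let $R'$ be the rate $R_p(\mu_I)$ on the index set $I$. We claim that, for every $n$, both $R'$ and $\|\mu_{I^c}\|^2$ are at most $2(\lambda\epsilon^2S_n+\|\mu_{>n}\|^2)$. For $n\in I$ this is immediate. For $n\notin I$, both quantities are at most $2A^2<2\lambda\epsilon^2S_n$.

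By Proposition 9, with probability at least $3/4$,
$$\|\theta-\mu\|^2\le(2^{17}+1)\,2\lambda R_S(\mu)\le2^{20}\Lambda R_S(\mu).$$

*Lower bound on $\mathcal P$.* Suppose (4) holds. Lemma 11 shows that $\lambda:=160M/c\ge1$.

For each $n$, take an ellipsoid with $a_1=\dots=a_n=1$ and $A^2a_{n+1}^{-2}\le\epsilon^2S_n$. Then (4) gives
$$\mathbb P_\mu(\|\theta-\mu\|^2>2M\epsilon^2S_n)\le1/4\quad\text{whenever }\mu_{>n}=0\text{ and }\|\mu\|\le A .$$
Put $r_i^2=2M\epsilon^2S_i$. If $\lambda\epsilon^2S_i\le A^2$, then $3r_i\le A$. Applying Lemma 10(ii) to finite initial segments of these indices gives
$$\sum_{i:\ \lambda\epsilon^2S_i\le A^2}e^{-18MS_i/(cv_i)}\le1 .$$
Since $\lambda\ge18M/c$, we conclude that $\Lambda\le\lambda=160M/c$. ∎

**Remark.** The proof in [BR] bounds the mean-square posterior risk and applies Markov's inequality. That method cannot give (3) under $(*)$ alone.

To see this, let $\Sigma=D$ and $\epsilon=1$, and suppose $\mathbb E_\mu\|\theta-\mu\|^2\le CR_S(\mu)$ for all $\mu$. The event $\{\|\theta\|^2\ge4CS_i\}$ then has probability at most $v_1/(4S_i)$ at $\mu=0$, and at least $3/4$ at $\mu=4\sqrt{CS_i}\,e_i$. Cauchy–Schwarz gives
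$$\tfrac9{16}\le\frac{v_1}{4S_i}\,e^{16CS_i/v_i}.$$
This fails for $v_i=\exp(i^r)$ with $1/2<r<1$ and large $i$, although $(*)$ holds.

## 6. Proof of Theorem 4

Let $g_i=\sqrt{v_i}\,Ge_i$. The hypothesis says that $b_1\|x\|\le\|\sum_ix_ig_i\|\le b_2\|x\|$. Apply Gram–Schmidt to $g_1,g_2,\dots$ to obtain an orthonormal sequence $(\phi_k)$. Define
$$(Ux)_k=\Big\langle\sum_ix_ig_i,\phi_k\Big\rangle .$$
Then $b_1\|x\|\le\|Ux\|\le b_2\|x\|$, and $U$ maps each $\operatorname{span}(e_1,\dots,e_n)$ onto itself. Hence $U$ is invertible on $\ell^2$, and $U^{-1}$ preserves the same subspaces.

It follows that $(Ux)_{>n}=(Ux_{>n})_{>n}$, and likewise for $U^{-1}$. Therefore
$$b_1\|x_{>n}\|\le\|(Ux)_{>n}\|\le b_2\|x_{>n}\|\qquad(n\ge0). \tag{12}$$

For non-decreasing weights $\omega_i\ge0$, with $\omega_0=0$,
$$\sum_i\omega_ix_i^2=\sum_{n\ge0}(\omega_{n+1}-\omega_n)\|x_{>n}\|^2 .$$
Put $T=D^{1/2}UD^{-1/2}$. Apply this identity and (12) with $x=D^{-1/2}\mu\in\ell^2$ and $\omega_i=\alpha_iv_i$. This proves (6).

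Taking $\alpha\equiv1$ shows that $T$ is bounded above and below. Its range contains all finite sequences, so it is an isomorphism.

Put $X_k=\sqrt{v_k}\,\langle Y,\phi_k\rangle$. Then $X=T\mu+\epsilon\xi$ with $\Sigma=D$. Every $G\mu$ lies in the closed span of the $\phi_k$. The rest of $Y$ is therefore independent noise, and $X$ is sufficient.

By (6), $T$ and $T^{-1}$ preserve the loss, all tail norms and all ellipsoid norms up to fixed constants. Statements (a) and (b) thus transfer between the two models in both directions. The prior for $\mu$ is the image under $T^{-1}$ of the prior in Section 3. ∎

## 7. Proof of Theorem 5

Take the half-sum and half-difference of the two copies, and rename $\epsilon/\sqrt2$ as $\epsilon$. We then observe $X=\mu+\epsilon\xi$ and $Z=\epsilon\xi'$, where $\xi'$ is an independent copy of $\xi$. Put $W_n=\|Z_{\le n}\|^2$.

If $\sup_nW_n<\infty$, output $X$. When $\sup_nS_n<\infty$, this happens almost surely, and (3) follows from $R_S(\mu)\ge\epsilon^2v_1$. From now on assume $S_n\to\infty$.

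**Step 1.** We show that almost surely
$$0<\inf_n\frac{\|\xi'_{\le n}\|^2}{S_n}\le\sup_n\frac{\|\xi'_{\le n}\|^2}{S_n}<\infty. \tag{13}$$
The upper bound is Theorem 1(d).

For the lower bound, let $v_n^*=\max_{i\le n}v_i$ and $d(n)=S_n/v_n^*$. For $s>0$, (1) gives
$$Ee^{-s\|\xi'_{\le n}\|^2}\le\prod_{i\le n}(1+2scv_i)^{-1/2}\le(1+2scv_n^*)^{-d(n)/2},$$
where the last step uses concavity of the logarithm. Taking $s=1/(2\delta v_n^*)$ yields
$$P(\|\xi'_{\le n}\|^2\le\delta S_n)\le\Big(\frac e{1+c/\delta}\Big)^{d(n)/2}\le e^{-Cd(n)}$$
for small enough $\delta$. Here $C\ge1$ is a constant for which $(*)$ holds.

Let $n_0=1$, and let $n_{l+1}$ be the first $n$ with $S_n\ge2S_{n_l}$. Then
$$\sum_le^{-Cd(n_l)}\le\sum_i\sum_{l:\,n_l\ge i}e^{-CS_{n_l}/v_i}\le\sum_i\sum_{m\ge0}e^{-C2^mS_i/v_i}\le2\sum_ie^{-CS_i/v_i}<\infty .$$
Borel–Cantelli, and $\xi'_1\ne0$ almost surely, give the lower bound along $(n_l)$. It extends to all $n$ because $S_n<2S_{n_l}$ for $n_l\le n<n_{l+1}$.

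**Step 2.** Define the statistic
$$\Gamma=1+\limsup_n\|X_{\le n}\|^2/W_n .$$
Since $\mu\in\ell^2$ and $W_n\to\infty$, it equals $1+\limsup_n\|\xi_{\le n}\|^2/\|\xi'_{\le n}\|^2$. This is finite almost surely, by (13) for $\xi$ and $\xi'$.

Use the posterior of Section 3.1 with the plugged-in choices
$$B_j=\{n:2^jW_1\le W_n<2^{j+1}W_1\},\qquad t_{B_j}=|B_j|+j,\qquad w_i=\frac{2^{j+1}\Gamma W_1}{t_{B_j}}\quad(i\in B_j).$$
The cells are finite. For all large $n$ we have $\epsilon^2\|\xi_{\le n}\|^2\le\Gamma W_n$. So all cells with $j>j_*$ are quiet, where $j_*$ is finite and depends only on $(\xi,\xi')$.

Fix $n\in B_{j(n)}$ and $h\ge j_*$, and let $J=\{B_j:j\le j(n)+h\}$. Then
$$\sum_{B\in J}w_Bt_B\le2^{h+2}\Gamma W_n,\qquad\sum_{B\in J}\|\zeta_B\|^2\le2^{h+1}W_n\sup_m\frac{\|\xi_{\le m}\|^2}{\|\xi'_{\le m}\|^2}.$$
Apply Lemma 8, bound $W_n/(\epsilon^2S_n)$ by (13), and optimise over $n$. This gives
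$$\Pi(\|\theta-\mu\|^2>MR_S(\mu)\mid X,Z)\le\min\Big\{1,\ \inf_{h\ge j_*}\big(e^{-h}+2^h\Gamma'/M\big)\Big\},$$
where $\Gamma'$ is finite and depends only on $(\xi,\xi')$. The right side does not involve $\mu$ or $\epsilon$, and tends to $0$ almost surely as $M\to\infty$. Dominated convergence gives (3). ∎

## 8. Proof of Theorem 6

We use Ky Fan's inequality [F]. Let $\mathcal K$ be a nonempty compact convex subset of a Hausdorff topological vector space. Let $\Psi:\mathcal K\times\mathcal K\to\mathbb R$ be quasi-concave in its first argument and lower semicontinuous in its second, with $\Psi(x,x)\le0$ for all $x$. Then some $y$ satisfies $\Psi(x,y)\le0$ for all $x$.

Projecting $\hat\mu$ onto the closed convex hull of $\Theta$ does not increase its risk $r(\mu)=E_\mu\|\hat\mu-\mu\|^2$ on $\Theta$. So we may assume $r$ is bounded.

Let $\mathcal K$ be the set of priors on $\Theta$ with the weak topology. It is compact, convex and metrisable. The Cameron–Martin densities $\ell_\theta=dP_\theta/dP_0$ are positive, and $\theta\mapsto\ell_\theta$ is continuous into $L^1(P_0)$. The posterior risk is
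$$\varphi(\mu,\Pi)=E_\mu\frac{\int\|\theta-\mu\|^2\ell_\theta\,d\Pi(\theta)}{\int\ell_\theta\,d\Pi(\theta)} .$$

Suppose $\Pi_k\to\Pi$ weakly. The numerator and denominator then converge in $L^1(P_0)$. Indeed, by a partition of unity, a continuous $L^1$-valued function on $\Theta$ is a uniform limit of finite combinations of fixed vectors with continuous scalar coefficients.

The limiting denominator is positive almost surely, so the ratio converges in probability under $P_0$, and hence under $P_\mu$. The ratio is bounded by $(\operatorname{diam}\Theta)^2$. Thus $\varphi(\mu,\cdot)$ is continuous.

Define
$$\Psi(\Pi',\Pi)=\int\big[\varphi(\mu,\Pi)-2r(\mu)\big]\,d\Pi'(\mu).$$
This is affine in $\Pi'$, and continuous in $\Pi$ by bounded convergence.

If $\mu\sim\Pi$, then $\mu$ and the posterior draw $\theta$ are independent and identically distributed given $Y$. Hence
$$\int\varphi(\mu,\Pi)\,d\Pi(\mu)=2E\|\mu-E[\mu\mid Y]\|^2\le2\int r\,d\Pi .$$
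So $\Psi(\Pi,\Pi)\le0$. Ky Fan's inequality gives a prior $\Pi$ with $\Psi(\delta_\mu,\Pi)\le0$ for every $\mu\in\Theta$, which is the claim. ∎

## 9. Scope

The constants are not optimised, and the priors depend on $\epsilon$, as the rescaled priors of [BR] do. For general correlated noise with non-monotone $(v_i)$, Theorem 1(b) concerns the working posterior. I do not prove (3) for an exact posterior in that case. The procedure of Theorem 5 is a plug-in method and uses the whole observed sequence through $\Gamma$.
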